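\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\e}{\mathrm e}
\newcommand{\im}{\mathrm i}
\newcommand{\Dir}{\mathrm D}
\newcommand{\per}{\mathrm{per}}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\vh}{\mathbf h}
\newcommand{\ind}{\mathbf 1}
\newcommand{\spec}[2][{}]{\sigma_{\mathrm{#1}}(#2)}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Spectra of graphene and nano-tubes]
{On the spectra of graphene and nano-tubes:\\ a proof by a change of basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

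\begin{abstract}
A constant change of basis in $\CC^3$ splits each Bloch Hamiltonian of the
honeycomb quantum graph into a Dirichlet operator and two Bloch Hamiltonians
of the Hill operator. This gives a short elementary proof of the theorems of
Kuchment and Post on the spectra of graphene and of all single-wall nano-tubes.
\end{abstract}

\maketitle

\section{Introduction}

Schr\"odinger operators on the honeycomb graph and on its cylindrical quotients
are standard models of graphene and of carbon nano-tubes (e.g., \cite{ALM,BK}).
Zig-zag tubes were analyzed by Korotyaev and Lobanov \cite{KL}. For an even edge
potential, Kuchment and Post \cite[Theorems 3.6 and 4.3]{KP} determined the
dispersion relation, all parts of the spectrum, and the eigenspaces, both for
graphene and for every single-wall tube.

Their argument passes to a difference equation on the vertices, as in
\cite{vB,Cat,Pan06}. This is possible away from the Dirichlet spectrum of an
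edge. The proof is completed with three general tools: absence of singular
continuous spectrum for analytically fibered operators \cite{GN}, Thomas'
analytic continuation \cite{Thomas}, and density of compactly supported
eigenfunctions \cite{Ku05}. The last one is followed by an induction that
removes hexagons from a support. The later account of the non-magnetic case in
\cite{BHJ} takes the same route. Spectral types can also be obtained from
boundary triples \cite{BGP,Pan12,LP}, which apply to much more general graphs
but again leave the Dirichlet spectrum to a separate analysis. Characteristic
determinants for other tilings are computed in \cite{LJL}. The work closest to
ours is \cite{KS}, where for zero potential the Bloch eigenfunctions of
equilateral periodic graphs, including the Dirichlet ones, are described
through the discrete graph.

Here we prove both theorems of \cite{KP} without the vertex reduction and
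without any of these tools. The vertex conditions of a Bloch Hamiltonian are
given by two lines in $\CC^3$, so only the angle between the lines matters. We
show that \emph{this angle is the quasimomentum of the Hill operator}
(Lemma~\ref{lem:split}). The argument involves no spectral parameter, and hence
has no exceptional energies. It also gives multiplicities, so that completeness
of the localized eigenstates reduces to uniqueness of Fourier coefficients.
Besides basic operator theory, we use only the classical facts on Hill's
equation stated in Proposition~\ref{prp:hill}, which are used in \cite{KP} too.

The theorems, and the loop and three-leaf states in them, are those of
\cite{KP}. Describing a pair of subspaces by angles goes back to Jordan (see
\cite{Halmos}), and Szegedy \cite{Sz} applied this to the two vertex classes of
a bipartite graph in the study of quantum walks. Constant changes of basis among
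edges are familiar for symmetric trees \cite{NS}, and Bloch transforms of
hexagon states are familiar for discrete flat bands \cite{BWB}. We are not aware
of an earlier statement of Lemma~\ref{lem:split}.

Section~\ref{sec:op} sets up the graphs and operators.
Section~\ref{sec:graphene} contains the splitting and ends with the result for
graphene, Theorem~\ref{thm:graphene}. Nano-tubes are treated in
Section~\ref{sec:tubes}, the result being Theorem~\ref{thm:tubes}. Some
complements are collected in Section~\ref{sec:final}.

\section{The structures and their Schr\"odinger operators}\label{sec:op}

\subsection{Graphene}
Put $e_0=(0,0)$, $e_1=(1,0)$, $e_2=(0,1)$. The honeycomb graph $G$ has vertices
$a_n,b_n$ and edges $[n;j]$, where $n\in\ZZ^2$ and $j=0,1,2$. The edge $[n;j]$
is a copy of $[0,1]$ running from $a_n$ to $b_{n-e_j}$. In the plane, $n$ stands
for the translation by $n_1(3/2,\sqrt3/2)+n_2(0,\sqrt3)$, as in \cite{KP}.

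Fix a real potential $q\in L_2(0,1)$ with
\begin{equation}\label{eq:even}
  q(x)=q(1-x).
\end{equation}
The Hamiltonian $H$ in $L_2(G)$ acts on each edge as $-d^2/dx^2+q$. Its domain
consists of those $u\in\bigoplus_{n,j}H^2(0,1)$ that are continuous at each
vertex and whose outgoing derivatives there add up to zero. This is a standard
self-adjoint operator \cite{BK}.

\subsection{Nano-tubes}
For $p\in\ZZ^2$, let the graph $T_p$ and the operator $H_p$ be defined in the
same way, but with $n\in\ZZ^2/\ZZ p$. Then $T_0=G$ and $H_0=H$, while the graphs
$T_p$ with $p\ne0$ are the \emph{nano-tubes}. We call $T_p$ a \emph{zig-zag tube
with $N$ zig-zags} ($N\ge1$) if $\pm p$ is one of $(0,N)$, $(N,0)$, $(N,-N)$.
Rotations of $G$ permute these six vectors transitively and, by
\eqref{eq:even}, preserve the potential. So for such a tube one may assume
$p=(0,N)$.

We write $\sigma_{\mathrm{pp}}$ for the set of eigenvalues. A family
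\emph{generates} an eigenspace if its closed linear span is that eigenspace.
Inner products are linear in the first argument, and the spectral parameter
$\lambda$ is real.

\section{The spectrum of graphene}\label{sec:graphene}

The lemmas of this section hold for every $p\in\ZZ^2$ and will serve for the
tubes as well. The dual group of $\ZZ^2/\ZZ p$ is
\[
  B_p=\{\theta\in(\RR/2\pi\ZZ)^2 : p\cdot\theta\in2\pi\ZZ\},
\]
with normalized Haar measure. It is the whole torus if $p=0$, and a finite union
of parallel circles otherwise. Write $z_j=\e^{\im\theta_j}$ and
$F(\theta)=|1+z_1+z_2|$, so that
\begin{equation}\label{eq:F}
  F(\theta)^2=1+8\cos\frac{\theta_1}2\cos\frac{\theta_2}2
                 \cos\frac{\theta_1-\theta_2}2 .
\end{equation}
As the length of a sum of three unit vectors, $F$ equals $3$ exactly at
$\theta=0$ and vanishes exactly at $\pm K$, where $K=(2\pi/3,-2\pi/3)$.

Collect the restrictions of a function $u$ to $[n;0],[n;1],[n;2]$ into a
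$\CC^3$-valued function $u_n$ on $(0,1)$, and set
\[
  \hat u(\theta)=\sum_{n\in\ZZ^2/\ZZ p}\e^{-\im n\cdot\theta}u_n,
  \qquad\theta\in B_p .
\]
This transform is unitary, both for the $L_2$-norms and for the edgewise
$H^2$-norms. The edges at $a_n$ are $[n;j]$, and those at $b_n$ are $[n+e_j;j]$.
So the vertex conditions hold if and only if, for almost every $\theta$, the
function $y=\hat u(\theta)$ satisfies
\begin{equation}\label{eq:bc}
  y(0)\in\CC\va,\quad y'(0)\perp\va,\qquad
  y(1)\in\CC\vb,\quad y'(1)\perp\vb,
\end{equation}
where
\[
  \va=(1,1,1),\qquad \vb=(1,\bar z_1,\bar z_2).
\]
This is the usual Floquet--Bloch decomposition
$H_p\cong\int_{B_p}^\oplus H^\theta\,d\theta$, where $H^\theta$ is
$-d^2/dx^2+q$ on the functions $y\in H^2((0,1);\CC^3)$ satisfying \eqref{eq:bc}.
The spectral projections decompose accordingly \cite[Theorem XIII.85]{RS}:
\begin{equation}\label{eq:proj}
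  \ind_S(H_p)\cong\int_{B_p}^\oplus\ind_S(H^\theta)\,d\theta
  \qquad\text{for Borel sets } S\subset\RR .
\end{equation}

We compare $H^\theta$ with scalar operators. Extend $q$ with period $1$. The
expression $-d^2/dx^2+q$ defines the Dirichlet operator $H^\Dir$ on $(0,1)$,
with spectrum $\Sigma^\Dir$, and the Hill operator $H^\per$ on $\RR$. On
functions $\phi\in H^2_{\mathrm{loc}}(\RR)$ with $\phi(x+1)=\e^{\im k}\phi(x)$
it defines a self-adjoint operator $H^\per(k)$ in $L_2(0,1)$. Let $c,s$ solve
$-\phi''+q\phi=\lambda\phi$ with $c(0)=s'(0)=1$ and $c'(0)=s(0)=0$. The
\emph{discriminant} $D(\lambda)=c(1)+s'(1)$ is analytic in $\lambda$. The
following is classical (see \cite{Eastham,RS}, and \cite{Weid} for locally
integrable potentials).

\begin{proposition}\label{prp:hill}\leavevmode
\begin{enumerate}
\item The set $\spec{H^\per}=D^{-1}([-2,2])$ is a union of consecutive compact
intervals $J_1,J_2,\dots$ with disjoint interiors \textup(the bands\textup),
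and $D$ maps each band homeomorphically onto $[-2,2]$.
\item The spectrum of $H^\per(k)$ is discrete and equals $D^{-1}(2\cos k)$. It
is simple if $k\notin\pi\ZZ$.
\item The spectrum of $H^\Dir$ is discrete and simple. Its $m$th point lies in
$[\max J_m,\min J_{m+1}]$.
\end{enumerate}
\end{proposition}

By \eqref{eq:even}, $s(1-x)$ is also a solution. Evaluating its Wronskian with
$c(x)$ at $0$ and at $1$ gives $c(1)=s'(1)$. If $s(1)=0$, the Wronskian of $c$
and $s$ gives $c(1)s'(1)=1$. Hence
\begin{equation}\label{eq:D}
  D(\lambda)=2s'(1),\qquad\text{and}\qquad
  |D(\lambda)|=2\ \text{ for }\lambda\in\Sigma^\Dir .
\end{equation}

The next lemma is the main step.

\begin{lemma}\label{lem:split}
Define $k\in[0,\pi/2]$ by $\cos k=F(\theta)/3$. There is a unitary equivalence
\[
  H^\theta\cong H^\Dir\oplus H^\per(k)\oplus H^\per(k+\pi).
\]
In particular,
\begin{equation}\label{eq:disp}
  \spec{H^\theta}=\Sigma^\Dir\cup
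  \bigl\{\lambda : D(\lambda)=\pm\tfrac23F(\theta)\bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
We have $|\langle\va,\vb\rangle|=|\va|\,|\vb|\cos k$. Multiplying $\va$ and
$\vb$ by non-zero scalars does not change \eqref{eq:bc}, and in this way we can
give them the same Gram matrix as the pair
\[
  (1,1,0),\qquad(\e^{\im k},\e^{-\im k},0).
\]
Some unitary $3\times3$ matrix then takes the first pair to the second. A
constant matrix commutes with $-d^2/dx^2+q$, so we may use the second pair in
\eqref{eq:bc}.

The last component of $y=(y_0,y_1,y_2)$ now decouples, with
$y_2(0)=y_2(1)=0$. This is $H^\Dir$. The remaining conditions are
\begin{align*}
  y_0(0)&=y_1(0), & y_0(1)&=\e^{2\im k}y_1(1),\\
  y_0'(0)&=-y_1'(0), & y_0'(1)&=-\e^{2\im k}y_1'(1).
\end{align*}
Put $\phi(x)=y_0(x)$ and $\phi(-x)=y_1(x)$ for $0<x<1$. The conditions say
precisely that $\phi$ extends to a function in $H^2_{\mathrm{loc}}(\RR)$ with
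$\phi(x+2)=\e^{2\im k}\phi(x)$. Since $q(-x)=q(x)$, the operator acts on $\phi$
as $-d^2/dx^2+q$. On such functions, with the norm of $L_2(-1,1)$, the shift by
$1$ is unitary and commutes with the operator, and its square is the scalar
$\e^{2\im k}$. Its two eigenspaces, with eigenvalues $\pm\e^{\im k}$, give
$H^\per(k)$ and $H^\per(k+\pi)$. Formula \eqref{eq:disp} follows from
Proposition~\ref{prp:hill}(ii).
\end{proof}

We can now read off the spectral types. Call a connected component of $B_p$
\emph{flat} if $F$ is constant on it, and let $B_p'$ be the union of the other
components. Put
\[
  X_p=\Sigma^\Dir\cup D^{-1}\bigl(\pm\tfrac23F(B_p\setminus B_p')\bigr),
  \qquad
  Y_p=D^{-1}\bigl(\pm\tfrac23F(B_p')\bigr),
\]
where both signs are included. The set $X_p$ is countable and $Y_p$ is closed.

\begin{lemma}\label{lem:type}
One has $\spec[sc]{H_p}=\emptyset$, $\spec[pp]{H_p}\subset X_p$, and
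$\spec[ac]{H_p}=Y_p$.
\end{lemma}

\begin{proof}
For a Borel set $S$, let
\[
  \Theta(S)=\bigl\{\theta\in B_p' :
     F(\theta)^2=\tfrac94D(\lambda)^2\text{ for some }\lambda\in S\bigr\}.
\]
If $S\cap X_p=\emptyset$, then by \eqref{eq:proj} and \eqref{eq:disp} the
projection $\ind_S(H_p)$ vanishes if and only if $\Theta(S)$ is a null set.

If $S$ is Lebesgue null, then $\Theta(S)$ is null. Indeed, the smooth function
$\frac94D^2$ maps null sets to null sets. On each component of $B_p'$ the
function $F^2$ is a non-constant trigonometric polynomial. Its critical points
form a null set, and near any other point it can be used as a coordinate. So its
pre-images of null sets are null.

Thus the singular part of $H_p$ is carried by the countable set $X_p$, which
proves the first two claims. It also follows that an open interval $I$ meets
$\spec[ac]{H_p}$ if and only if $\Theta(I\setminus X_p)$ has positive measure.
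As $\Theta(X_p)$ is null, we may replace this set by $\Theta(I)$. If $I$ misses
$Y_p$, then $\Theta(I)$ is empty. If $I$ meets $Y_p$, then one of the continuous
functions $(D|_{J_m})^{-1}(\pm\frac23F(\theta))$ on $B_p'$ takes a value in $I$,
so $\Theta(I)$ contains a non-empty open subset of $B_p'$.
\end{proof}

For eigenspaces we use the standard argument behind Wiener's $L_2$ theorem on
translates.

\begin{lemma}\label{lem:gen}
Let $w\in L_2(T_p)$ be non-zero and compactly supported, and suppose that
$\ker(H^\theta-\lambda)=\CC\,\hat w(\theta)$ for almost every $\theta\in B_p$
\textup(both sides may be zero\textup). Then $\ker(H_p-\lambda)$ is infinite
dimensional and is generated by the translates of $w$.
\end{lemma}

\begin{proof}
By \eqref{eq:proj}, a function $u\in L_2(T_p)$ lies in $\ker(H_p-\lambda)$ if
and only if $\hat u(\theta)\in\CC\,\hat w(\theta)$ almost everywhere. The
translates of $w$ have transforms $\e^{-\im n\cdot\theta}\hat w(\theta)$, so
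they lie in this space. Infinitely many of them have disjoint supports. If
$u\in\ker(H_p-\lambda)$ is orthogonal to all translates, then all Fourier
coefficients of the integrable function
$\langle\hat u(\theta),\hat w(\theta)\rangle$ vanish. So $\hat u(\theta)$ is
almost everywhere both a multiple of $\hat w(\theta)$ and orthogonal to it,
whence $u=0$.
\end{proof}

Let $\lambda\in\Sigma^\Dir$, so that $s(0)=s(1)=0$. A closed path in $T_p$ has
even length. Put $s$ and $-s$ alternately on its edges, adding the contributions
if an edge is repeated, and put zero elsewhere. This function vanishes at the
vertices and its derivatives there cancel in pairs, so it lies in
$\ker(H_p-\lambda)$. It is a \emph{simple loop state} if the path is the image
of a hexagon of $G$, and a \emph{tube loop state} if the path goes around a
tube.

\begin{lemma}\label{lem:loop}
Every $\lambda\in\Sigma^\Dir$ is an eigenvalue of $H_p$ of infinite
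multiplicity, and the simple loop states generate its eigenspace.
\end{lemma}

\begin{proof}
The consecutive edges
\[
  [0;1],\ [-e_1;0],\ [-e_1;2],\ [-e_2;1],\ [-e_2;0],\ [0;2]
\]
form a hexagon. Its loop state $w$ has the transform
\[
  \hat w(\theta)=s(x)\,\vh,\qquad \vh=(z_2-z_1,\ 1-z_2,\ z_1-1).
\]
The vector $\vh$ is orthogonal to $\va$ and $\vb$, so
$\hat w(\theta)\in\ker(H^\theta-\lambda)$. For $\theta\ne0$ we have $\vh\ne0$
and, by \eqref{eq:D}, $\frac23F(\theta)<2=|D(\lambda)|$. Thus only the summand
$H^\Dir$ in Lemma~\ref{lem:split} contributes to this kernel, which is therefore
one-dimensional. Lemma~\ref{lem:gen} applies.
\end{proof}

Taking $p=0$, we obtain \cite[Theorem 3.6]{KP}.

\begin{theorem}\label{thm:graphene}
The graphene Hamiltonian has the following properties.
\begin{enumerate}
\item $\spec[sc]{H}=\emptyset$.
\item $\spec[ac]{H}=\spec{H^\per}=\{\lambda:|D(\lambda)|\le2\}$. In particular,
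this set has band-gap structure.
\item $\spec[pp]{H}=\Sigma^\Dir$, and each of these points is an edge of a
\textup(possibly closed\textup) gap of $\spec{H^\per}$.
\item The dispersion relation is the union of the flat branches
$\lambda\in\Sigma^\Dir$ and the variety
\[
  D(\lambda)=\pm\frac23\sqrt{1+8\cos\frac{\theta_1}2\cos\frac{\theta_2}2
                 \cos\frac{\theta_1-\theta_2}2}\,.
\]
\item Every eigenspace is infinite dimensional and is generated by simple loop
states.
\end{enumerate}
Consequently, $\spec{H}$ and $\spec{H^\per}$ have the same gaps.
\end{theorem}

\begin{proof}
Claim (iv) is \eqref{eq:disp}. The torus $B_0$ is connected and $F(B_0)=[0,3]$,
so $X_0=\Sigma^\Dir$ and $Y_0=D^{-1}([-2,2])$. Lemmas~\ref{lem:type}
and~\ref{lem:loop} now give (i), (ii), (v), and the equality in (iii). The
position of $\Sigma^\Dir$ follows from Proposition~\ref{prp:hill} and
\eqref{eq:D}.
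\end{proof}

\section{The spectra of nano-tubes}\label{sec:tubes}

Let $p\ne0$ and put $\alpha(p)=\min_{B_p}F$. It remains to find the flat circles
of $B_p$, the range of $F$ on the other circles, and the eigenfunctions that
come from a flat circle.

\begin{lemma}\label{lem:range}\leavevmode
\begin{enumerate}
\item $B_p$ has a flat component if and only if $T_p$ is a zig-zag tube with an
even number of zig-zags. This component is unique, and $F=1$ on it. For
$p=(0,2N)$ it is the circle $\theta_2=\pi$.
\item $F(B_p')=[\alpha(p),3]$ and $0\le\alpha(p)\le1$.
\item $\alpha(p)=0$ if and only if $3$ divides $p_1-p_2$.
\item $\alpha(p)=1$ if and only if $T_p$ is a zig-zag tube with one or two
zig-zags.
\end{enumerate}
\end{lemma}

\begin{proof}
Along a circle of $B_p$, at least one of $z_1,z_2$ runs through the whole unit
circle. Where it equals $-1$, we have $F=1$. So \emph{$F$ takes the value $1$ on
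every component of $B_p$.}

(i) A component is thus flat if and only if the product in \eqref{eq:F} vanishes
along it. By analyticity, one factor then vanishes identically, and the
component is one of the circles $\theta_2=\pi$, $\theta_1=\pi$,
$\theta_1-\theta_2=\pi$. These lie in $B_p$ exactly when $p$ has the form
$(0,2N)$, $(2N,0)$, $(2N,-2N)$, respectively, with $N\in\ZZ\setminus\{0\}$.

(ii) The images of the components are compact intervals containing $1$, and the
image of the component through $0$ contains $[1,3]$. So their union is
$[\alpha(p),3]$, and omitting a flat component does not change it.

(iii) The zeros $\pm K$ of $F$ lie in $B_p$ if and only if $3$ divides
$p_1-p_2$.

(iv) By \eqref{eq:F}, the part of $[-\pi,\pi]^2$ where $F<1$ is
$\Delta\cup(-\Delta)$, where $\Delta$ is the open triangle with vertices
$(\pi,0)$, $(0,-\pi)$, $(\pi,-\pi)$. At these vertices, $p\cdot\theta/\pi$ takes
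the values
\[
  p_1,\qquad -p_2,\qquad p_1-p_2 .
\]
Since $B_p=-B_p$, we have $\alpha(p)=1$ if and only if no even integer lies
strictly between the least and the greatest of these values. This means that all
three lie in one interval $[2m,2m+2]$, $m\in\ZZ$. Their sum is even, so they
cannot be $2m,2m+1,2m+2$. Hence two of them must coincide, which says that $T_p$
is a zig-zag tube. For a tube with $N$ zig-zags, the least and greatest values
are consecutive multiples of $N$, and the condition holds exactly when $N\le2$.
\end{proof}

A flat circle contributes to $X_p$ the set
\[
  \Xi=D^{-1}\bigl(\{-\tfrac23,\tfrac23\}\bigr),
\]
which is disjoint from $\Sigma^\Dir$ by \eqref{eq:D}. Let $p=(0,2N)$ and
$D(\lambda)=\frac23\varepsilon$, where $\varepsilon=\pm1$. Put $s(1-x)$ on the
three edges at $a_0$ and $\varepsilon s(x)$ on the three edges at $b_{-e_1}$,
adding the two on the common edge $[0;1]$. Let $w$ be the sum of the translates
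of this function by $me_2$, $0\le m<2N$, taken with the signs $(-1)^m$. Up to
normalization, $w$ and its translates are the \emph{three-leaf states} of
\cite{KP}.

\begin{lemma}\label{lem:leaf}
For $p=(0,2N)$, every $\lambda\in\Xi$ is an eigenvalue of $H_p$ of infinite
multiplicity, and the three-leaf states generate its eigenspace.
\end{lemma}

\begin{proof}
By construction,
\[
  \hat w(\theta)=\sum_{m=0}^{2N-1}(-\bar z_2)^m\,y,\qquad
  y(x)=s(1-x)\,\va+\varepsilon z_1s(x)\,\vb .
\]
On $B_p$ we have $z_2^{2N}=1$, so $\hat w(\theta)=0$ off the flat circle
$z_2=-1$. Off that circle $F=1$ only at finitely many points, so by
\eqref{eq:disp} also $\ker(H^\theta-\lambda)=0$ almost everywhere there.

On the flat circle, $\hat w(\theta)=2Ny$ and $\langle\va,\vb\rangle=z_1$. We
have $y(0)=s(1)\va\ne0$ and $y(1)\in\CC\vb$. Since $3s'(1)=\varepsilon$ by
\eqref{eq:D},
\[
  \langle y'(0),\va\rangle=-3s'(1)+\varepsilon=0,\qquad
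  \langle y'(1),\vb\rangle=-z_1+3\varepsilon z_1s'(1)=0 .
\]
So $y$ is a non-zero element of $\ker(H^\theta-\lambda)$. This kernel is
one-dimensional, by Lemma~\ref{lem:split} with $\cos k=1/3$ and
Proposition~\ref{prp:hill}(ii). Lemma~\ref{lem:gen} applies.
\end{proof}

We arrive at \cite[Theorem 4.3]{KP}, with the small addition that the tube loop
states are not needed as generators.

\begin{theorem}\label{thm:tubes}
Let $p\ne0$ and $\alpha=\alpha(p)$.
\begin{enumerate}
\item Apart from the flat branches $\lambda\in\Sigma^\Dir$, the dispersion
relation of $H_p$ is $D(\lambda)=\pm\frac23F(\theta)$, $\theta\in B_p$.
\item $\spec[sc]{H_p}=\emptyset$.
\item $\spec[ac]{H_p}=\{\lambda:\frac23\alpha\le|D(\lambda)|\le2\}$, and
\[
  \{\lambda:\tfrac23\le|D(\lambda)|\le2\}\subset\spec[ac]{H_p}
  \subset\spec{H^\per}.
\]
\item The second inclusion is an equality if and only if $3$ divides $p_1-p_2$.
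\item The first inclusion is an equality if and only if $T_p$ is a zig-zag tube
with one or two zig-zags.
\item If $T_p$ is not a zig-zag tube with an even number of zig-zags, then
$\spec[pp]{H_p}=\Sigma^\Dir$. This set consists of one edge of each gap of
$\spec{H^\per}$, closed gaps included. The eigenspaces are infinite dimensional.
They are generated by the simple loop and tube loop states, and even by the
simple loop states alone.
\item If $T_p$ is a zig-zag tube with an even number of zig-zags, then
$\spec[pp]{H_p}=\Sigma^\Dir\cup\Xi$. The eigenspaces for $\Sigma^\Dir$ are as in
\textup{(vi)}. The set $\Xi$ lies in $\spec[ac]{H_p}$ and has two points in each
band of $H^\per$. Its eigenspaces are infinite dimensional and are generated by
the three-leaf states.
\item If $3$ divides $p_1-p_2$, then $\spec[ac]{H_p}$ has the same gaps as
$\spec{H^\per}$. Otherwise it has one more gap inside each band $J_m$, namely
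$\{\lambda\in J_m:|D(\lambda)|<\frac23\alpha\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Claim (i) is \eqref{eq:disp}. Claims (ii) and (iii) follow from
Lemmas~\ref{lem:type} and~\ref{lem:range}(ii). Since $D$ maps each band
homeomorphically onto $[-2,2]$, claim (iii) and Lemma~\ref{lem:range}(iii),\,(iv)
give (iv), (v), (viii), and the position of $\Xi$. The position of $\Sigma^\Dir$
follows from Proposition~\ref{prp:hill} and \eqref{eq:D}, as before.

By Lemma~\ref{lem:range}(i), the set $X_p$ equals $\Sigma^\Dir$ in case (vi) and
$\Sigma^\Dir\cup\Xi$ in case (vii). There are no eigenvalues outside $X_p$, by
Lemma~\ref{lem:type}. Each point of $X_p$ is an eigenvalue with the stated
eigenspace, by Lemmas~\ref{lem:loop} and~\ref{lem:leaf}.
\end{proof}

\section{Final remarks}\label{sec:final}

Nothing in this section is needed for the two theorems.

\begin{itemize}
\item Lemma~\ref{lem:split} explains why two branches of the dispersion relation
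of graphene touch inside every Hill band, for any even potential. At
$\theta=\pm K$ the lines $\CC\va$ and $\CC\vb$ are orthogonal. The two Hill
summands are then $H^\per(\pi/2)$ and $H^\per(-\pi/2)$, which are complex
conjugates of each other.

\item A tube loop state is a limit of finite combinations of simple loop states,
but is not itself such a combination. Indeed, at $\theta=0$ the transforms of
all simple loop states vanish, while that of a loop going once around the tube
is $\pm s(x)(-p_1-p_2,p_1,p_2)$. Compare the non-contractible loop states in
\cite{BWB}.

\item The following rule for computing $\alpha(p)$ is given in
\cite[Lemma 4.2]{KP}: \emph{the minimum is attained on the line
$p\cdot\theta=2\pi m$, where $m$ is the integer nearest to $(p_1-p_2)/3$.} Here
is a proof. If $\alpha(p)=0$, the line contains $K$. If $\alpha(p)=1$, the
minimum is attained on every component. Otherwise it is attained at some point
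$K+v\in\Delta$. In the coordinates
\[
  t_1=\tfrac12(\pi-\theta_1),\quad t_2=\tfrac12(\pi+\theta_2),\quad
  t_3=\tfrac12(\theta_1-\theta_2-\pi),
\]
the triangle $\Delta$ is $\{t_j>0,\ t_1+t_2+t_3=\pi/2\}$, its center is $K$, and
$1-F^2=8\sin t_1\sin t_2\sin t_3$. As $\log\sin$ is concave, the set
$Q=\{\theta\in\Delta:F(\theta)\le\alpha(p)\}$ is convex. It is also invariant
under cyclic permutations of the $t_j$. So it contains $K-v/2$, the midpoint of
the two other cyclic images of $K+v$. Hence $K+\tau v\in Q$ for
$-\frac12\le\tau\le1$.

Now $p\cdot K=2\pi(m+\delta)$ with $\delta=\pm\frac13$, and $K+v\in B_p$ gives
$p\cdot v=-2\pi\delta(1+3l)$ for some $l\in\ZZ$. The value $\tau=1/(1+3l)$ lies
in $[-\frac12,1]$ and puts $K+\tau v$ on the required line.

For $p=(0,N)$, minimizing $|z_1+(1+z_2)|$ over $z_1$ now gives
$\alpha(p)=|2\cos(\pi m/N)-1|$. In general, the line passes within distance
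$2\pi/(3|p|)$ of $K$, so $\alpha(p)\to0$ as $|p|\to\infty$.
\end{itemize}

\end{document}
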